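\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Scattering outside finitely many cones]{A short proof of large data scattering outside finitely many cones for the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jia recently showed that in dimension $d\geq5$ every $H^1$-bounded solution of the focusing $\dot H^{1/2}$-critical nonlinear Schr\"odinger equation scatters away from finitely many velocities, and bounded their number. We give a short proof of this theorem with the same bound. As in the original proof, we start from Tao's compact attractor, and we use scattering below the ground state to count the velocities. The new step is to follow a sequence of times along which one fixed Morawetz action tends to its upper limit. A first-exit argument then shows that the velocities seen along this sequence are the only ones.

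Apart from the explicit count, the proof applies to every intercritical power. As a byproduct it gives the convergence of the mass and current of the non-scattering part.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The setting and main results}

This article concerns solutions $u\in C([0,\infty);H^1(\R^d))$ of the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
 (i\partial_t+\Delta)u=-|u|^pu,\qquad d\geq5,\qquad \frac4d<p<\frac4{d-2},
\end{equation}
that obey the bound
\begin{equation}\label{eq:H1}
 \sup_{t\geq0}\|u(t)\|_{H^1}<\infty.
\end{equation}
One such solution is fixed from now on. The $\dot H^{1/2}$-critical equation studied by Jia \cite{Jia} is the case $p=4/(d-1)$. The conserved mass and energy are
\[
 M(f)=\int_{\R^d}|f|^2\,dx,\qquad
 E(f)=\frac12\int_{\R^d}|\nabla f|^2\,dx-\frac1{p+2}\int_{\R^d}|f|^{p+2}\,dx,
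\]
and $Q$ denotes the ground state, the positive radial decaying solution of $-\Delta Q+Q=Q^{p+1}$.

The solution has a radiation state $u_+\in H^1$ (see Theorem~\ref{thm:Tao}), which splits it into a free part and a residual part:
\[
 v(t)=e^{it\Delta}u_+,\qquad r(t)=u(t)-v(t).
\]
The example $e^{it}Q$ shows that $r(t)$ need not tend to zero. To locate it, we record its mass in the velocity variable $y=x/t$, through the measures $\nu_t$ given by
\[
 \int h\,d\nu_t=\int_{\R^d}h(x/t)\,|r(t,x)|^2\,dx.
\]
Weak convergence of measures always refers to bounded continuous test functions $h$.

Tao's compact attractor theorem implies that every sequence $t_n\to\infty$ has a subsequence along which $\nu_t$ converges weakly to a finite sum of point masses, possibly zero (Proposition~\ref{prop:sequence}). We call the support of such a limit a \emph{velocity set} of $u$. Each velocity set is finite, but it might depend on the sequence, so the union of all of them might be infinite. This is the difficulty of the problem, and our first result removes it.

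\begin{thm}\label{thm:largest}
There is a velocity set $V$ of $u$ that contains every velocity set of $u$.
\end{thm}

The same tools give the following byproduct, which the main result does not need. For $p=4/(d-1)$ it is \cite[Theorem~1.2]{Jia}. We write $j(f)=\Im(\overline f\nabla f)$.

\begin{thm}\label{thm:measures}
Let $V$ be as in Theorem~\ref{thm:largest}. There are numbers $m_z>0$, $z\in V$, such that for every bounded continuous $h$, as $t\to\infty$,
\[
 \int h\,d\nu_t\to\sum_{z\in V}m_zh(z),\qquad
 \int_{\R^d}h(x/t)\,j(r(t))\,dx\to\sum_{z\in V}m_zh(z)\,\frac z2.
\]
\end{thm}

The main result is scattering outside arbitrarily thin cones around the rays $x=tz$, $z\in V$.

\begin{thm}\label{thm:main}
Let $u$ satisfy \eqref{eq:NLS} and \eqref{eq:H1}. There is a finite set $V\subset\R^d$, possibly empty, such that
\begin{equation}\label{eq:main}
 \lim_{t\to\infty}\big\|\chi(x/t)\big(u(t)-e^{it\Delta}u_+\big)\big\|_{H^1}=0
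\end{equation}
for every bounded $\chi\in C^1(\R^d)$ that has bounded gradient and vanishes on $V$. If $p=4/(d-1)$, then
\begin{equation}\label{eq:count}
 \#V\leq\frac{\|u(0)\|_{L^2}\sup_{t\geq0}\|\nabla u(t)\|_{L^2}}{\sqrt{2M(Q)E(Q)}}
 =\frac{\sqrt d\,\|u(0)\|_{L^2}\sup_{t\geq0}\|\nabla u(t)\|_{L^2}}{\|Q\|_{L^2}\|\nabla Q\|_{L^2}}.
\end{equation}
\end{thm}

\begin{rmk}
Given $\rho>0$, choose a smooth $\chi_\rho$ with values in $[0,1]$ that equals $0$ where $\dist(y,V)\leq\rho$ and equals $1$ where $\dist(y,V)\geq2\rho$. If $V$ is empty, take $\chi_\rho\equiv1$. Since $1-\chi_\rho$ has compact support, \eqref{eq:main} applies to $\chi_\rho$. For $p=4/(d-1)$ this is the full statement of Jia's main theorem \cite[Theorem~1.5]{Jia}. The extension to the other powers in \eqref{eq:NLS} was anticipated in \cite[Remark~1.6]{Jia}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ from Theorem~\ref{thm:largest}. It is a velocity set, so Proposition~\ref{prop:count} gives \eqref{eq:count}.

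Let $t_n\to\infty$ be any sequence, and pass to the subsequence given by Proposition~\ref{prop:sequence}. The points $y_\ell$ there form a velocity set, so they lie in $V$ and $\chi(y_\ell)=0$. Taking $h=|\chi|^2$ in \eqref{eq:sequence} shows that $\chi(x/t_n)r(t_n)$ and $\chi(x/t_n)\nabla r(t_n)$ tend to zero in $L^2$. The term in which the derivative falls on $\chi(x/t_n)$ is $O(1/t_n)$ in $L^2$. As the sequence was arbitrary, \eqref{eq:main} follows.
\end{proof}

\subsection{Relation to the existing literature}

Two substantial results are quoted below, and both are also inputs to \cite{Jia}. The first is Tao's attractor theorem \cite{Tao}, which is the reason for the restriction $d\geq5$. It describes $r$ along subsequences and does not control the motion of the profiles. Indeed, Tao remarks after his theorem that his methods do not seem to give asymptotically linear trajectories. The second is scattering below the ground state. It is due to Duyckaerts, Holmer and Roudenko \cite{DHR} for the cubic equation in three dimensions, and to Fang, Xie and Cazenave \cite{FXC} and Guevara \cite{Guevara} in general. We quote it from Dodson and Murphy \cite{DM} and use it only for \eqref{eq:count}.

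The closest work is \cite{Jia}. No result of that paper is assumed here, but several of our ideas come from it. These are the action $A_q$ for a convex weight $q$ that is affine near the exceptional velocities, the dyadic Strichartz bound for the nonlinear term in its derivative, the subtraction of the free densities, and the plan of starting near an extremal limit and stopping at a first exit time. Section~\ref{sec:prelim}, including the count by Cauchy--Schwarz, is a condensed form of preliminary arguments in \cite{Jia}.

The difference lies in the quantity that is maximized. Jia maximizes a moment $\int\Psi\,d\mu$ over all subsequential limits $\mu$. A moment carries no information on momentum, and this has to be recovered. The proof in \cite{Jia} therefore constructs time-dependent families of limit measures together with a limiting stress tensor, selects a polynomial $\Psi$ with a unique maximizer, proves rigidity at that maximizer, and runs a Gr\"onwall argument backward in time. A cone-localized threshold theorem and two upgrading theorems then lead to the count. We maximize instead the action $A_\Psi$ itself, for one explicit $\Psi$, and split $\Psi=q+g$ with $g$ vanishing to second order at the velocities. The weight $g$ then measures the distance from those velocities, and its action is controlled at once by the other two. None of the steps just listed is needed.

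Our choice of $\Psi$ corresponds to the weight $\sqrt{t^2+|x|^2}$ in Nakanishi's Morawetz estimates \cite{Nak99,Nak01}. Convex weights in $x/t$ that are flattened where the interaction is strong go back to Graf's work on $N$-body scattering \cite{Graf}; see also Derezi\'nski \cite{Der} on asymptotic velocities of classical particles.

In three dimensions, Hassell, Jia and Wu \cite{HJW} prove scattering outside finitely many thin cones for a class of mixed nonlinearities, assuming that the solution is small outside such cones. Our argument does not remove that assumption, since it relies on \cite{Tao}.

\subsection{The plan of the paper}

Section~\ref{sec:prelim} states the two quoted theorems and derives their consequences along sequences of times. Section~\ref{sec:action} introduces the action and shows that it is almost monotone. Theorem~\ref{thm:largest} is proved in Section~\ref{sec:extremal}, which completes the proof of the main result. Section~\ref{sec:measures} proves Theorem~\ref{thm:measures}.

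We write $2^*=2d/(d-2)$. Constants $C$ may depend on $u$ and on fixed weights and cutoffs, but never on time or on $n$.

\section{Preliminaries: The attractor and its velocities}\label{sec:prelim}

\subsection{Radiation and the attractor}

We use the following standard facts; see \cite{Caz,KT}. The free flow satisfies $\|e^{it\Delta}\phi\|_{L^s}\leq C|t|^{-d(1/2-1/s)}\|\phi\|_{L^{s'}}$ for $2\leq s\leq\infty$. If $(i\partial_t+\Delta)f=F_1+F_2$ on $I=[\tau,\tau']$, the endpoint Strichartz estimate reads
\begin{equation}\label{eq:Strichartz}
 \|f\|_{L^2(I;L^{2^*})}\leq C_d\big(\|f(\tau)\|_{L^2}+\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^2(I;L^{2d/(d+2)})}\big).
\end{equation}
For $(f,\sigma)=(u,1)$ and for $(f,\sigma)=(v,0)$, the local conservation laws
\begin{align}
 \partial_t|f|^2&=-2\nabla\cdot j(f),\label{eq:mass-law}\\
 \partial_tj_k(f)&=-2\sum_{m=1}^d\partial_m\Re(\partial_k\overline f\,\partial_mf)
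 +\frac12\partial_k\Delta|f|^2+\frac{\sigma p}{p+2}\,\partial_k|f|^{p+2}\label{eq:momentum-law}
\end{align}
hold in the sense of distributions. All densities in them are bounded and continuous in time with values in $L^1$. So they may be tested against smooth functions that are bounded together with their derivatives.

\begin{thm}[{Tao \cite[Theorem~1.28]{Tao}}]\label{thm:Tao}
Let $u$ satisfy \eqref{eq:NLS} and \eqref{eq:H1}. There are an integer $J\geq1$, a compact set $K_0\subset H^1$, a set $\calK\subset H^1$ and a unique $u_+\in H^1$ with the following properties.
\begin{enumerate}
\item The set $\calK$ is invariant under the flow of \eqref{eq:NLS}, and each of its elements is a sum of $J$ translates of elements of $K_0$.
\item The $H^1$ distance from $r(t)=u(t)-e^{it\Delta}u_+$ to the set of sums of $J$ elements of $\calK$ tends to zero as $t\to\infty$.
\item Every sequence $t_n\to\infty$ has a subsequence along which
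\begin{equation}\label{eq:profiles}
 r(t_n)=\sum_{\ell=1}^Jw_\ell(\cdot-x_{\ell,n})+o_{H^1}(1),
\end{equation}
where $w_\ell\in\calK$ and $|x_{\ell,n}-x_{k,n}|\to\infty$ for $\ell\neq k$.
\end{enumerate}
\end{thm}

Free waves decouple from the attractor. To state this, put $[f]=|f|+|\nabla f|$.

\begin{lem}\label{lem:decouple}
Let $\phi\in H^1$ and $2<s\leq2^*$. As $t\to\infty$,
\begin{equation}\label{eq:free-decay}
 \|e^{it\Delta}\phi\|_{L^s}\to0,\qquad \sup_{w\in\calK}\int[w]\,[e^{it\Delta}\phi]\,dx\to0.
\end{equation}
Moreover, each of
\begin{equation}\label{eq:decouple}
 |u|^2-|v|^2-|r|^2,\qquad|\nabla u|^2-|\nabla v|^2-|\nabla r|^2,\qquad j(u)-j(v)-j(r)
\end{equation}
tends to zero in $L^1(\R^d)$.
\end{lem}

\begin{proof}
By density and Sobolev embedding, the first limit reduces to $\phi\in C_c^\infty$, where it follows from the dispersive estimate.

The integral in \eqref{eq:free-decay} is subadditive in $w$ and in $\phi$, and is at most $C\|w\|_{H^1}\|\phi\|_{H^1}$. So we may let $w$ range over the translates of elements of $K_0$. By compactness and density, we may further assume that $w$ ranges over the translates of finitely many $C_c^\infty$ functions and that $\phi\in C_c^\infty$. The integral is then $O(t^{-d/2})$, uniformly in $w$.

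Part (2) of Theorem~\ref{thm:Tao} now gives $\int[r][v]\,dx\to0$, and each expression in \eqref{eq:decouple} is bounded pointwise by $2[r][v]$.
\end{proof}

\subsection{Velocities along a sequence of times}

\begin{prop}\label{prop:sequence}
Every sequence $t_n\to\infty$ has a subsequence with the following property. There are $L\geq0$, nonzero $w_1,\dots,w_L\in\calK$ and points $y_1,\dots,y_L\in\R^d$, not necessarily distinct, such that
\begin{equation}\label{eq:sequence}
\begin{aligned}
 \int h(x/t_n)|r(t_n)|^2\,dx&\to\sum_{\ell=1}^Lh(y_\ell)\|w_\ell\|_{L^2}^2,\\
 \int h(x/t_n)|\nabla r(t_n)|^2\,dx&\to\sum_{\ell=1}^Lh(y_\ell)\|\nabla w_\ell\|_{L^2}^2
\end{aligned}
\end{equation}
for every bounded continuous $h$.
\end{prop}

\begin{proof}
Take the decomposition \eqref{eq:profiles} and discard the zero profiles. We first show that each sequence $x_{\ell,n}/t_n$ is bounded. If not, then $R_n=|x_{\ell,n}|$ satisfies $R_n/t_n\to\infty$ along a subsequence. Test \eqref{eq:mass-law} against a cutoff that vanishes for $|x|\leq R_n/4$, equals one for $|x|\geq R_n/2$, and has gradient $O(1/R_n)$. For $f=u$ and $f=v$ we get
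\[
 \int_{|x|\geq R_n/2}|f(t_n)|^2\,dx\leq\int_{|x|\geq R_n/4}|f(0)|^2\,dx+\frac{Ct_n}{R_n}\to0.
\]
Hence $r(t_n,\cdot+x_{\ell,n})\to0$ in $L^2_{\mathrm{loc}}$. But this sequence converges weakly to $w_\ell\neq0$, a contradiction.

Pass to a subsequence with $x_{\ell,n}/t_n\to y_\ell\in\R^d$, and insert \eqref{eq:profiles} into the left sides of \eqref{eq:sequence}. The cross terms vanish in the limit because the centers separate. After the translation $x\mapsto x+x_{\ell,n}$, the diagonal terms converge to the right sides by dominated convergence.
\end{proof}

\subsection{The number of velocities}

In this subsection $p=4/(d-1)$. The Pohozaev identities \cite[Section~2.2]{DM} give $\|\nabla Q\|_{L^2}^2=dM(Q)$ and $\|Q\|_{L^{p+2}}^{p+2}=(d+1)M(Q)$. Hence $E(Q)=M(Q)/2$ and
\begin{equation}\label{eq:Pohozaev}
 2M(Q)E(Q)=\frac1d\|Q\|_{L^2}^2\|\nabla Q\|_{L^2}^2.
\end{equation}
This is the equality in \eqref{eq:count}.

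\begin{thm}[{\cite[Theorem~1.1]{DM}; see also \cite{FXC,Guevara}}]\label{thm:DM}
Let $p=4/(d-1)$. Suppose that $w\in H^1$ satisfies $M(w)E(w)<M(Q)E(Q)$ and $\|w\|_{L^2}\|\nabla w\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$. Then the solution $W$ of \eqref{eq:NLS} with $W(0)=w$ is global, and $\|W(t)-e^{it\Delta}\phi\|_{H^1}\to0$ as $t\to\infty$ for some $\phi\in H^1$.
\end{thm}

\begin{prop}\label{prop:count}
If $p=4/(d-1)$, then every velocity set $V$ satisfies \eqref{eq:count}.
\end{prop}

\begin{proof}
Suppose that $w\in\calK$ has $\|w\|_{L^2}^2\|\nabla w\|_{L^2}^2<2M(Q)E(Q)$. Both hypotheses of Theorem~\ref{thm:DM} then hold, by $E(w)\leq\frac12\|\nabla w\|_{L^2}^2$ and \eqref{eq:Pohozaev}. Since $W(t)\in\calK$ for all $t\geq0$, conservation of mass and \eqref{eq:free-decay} give
\[
 M(w)=\lim_{t\to\infty}\langle W(t),e^{it\Delta}\phi\rangle_{L^2}=0.
\]
So every nonzero $w\in\calK$ satisfies $\|w\|_{L^2}\|\nabla w\|_{L^2}\geq\sqrt{2M(Q)E(Q)}$.

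Apply Proposition~\ref{prop:sequence} to a sequence that defines $V$, so that $V=\{y_1,\dots,y_L\}$. Taking $h=1$ in \eqref{eq:sequence} and using \eqref{eq:decouple}, we find
\[
 \sum_\ell\|w_\ell\|_{L^2}^2\leq\|u(0)\|_{L^2}^2,\qquad
 \sum_\ell\|\nabla w_\ell\|_{L^2}^2\leq\sup_{t\geq0}\|\nabla u(t)\|_{L^2}^2.
\]
By Cauchy--Schwarz,
\[
 L\sqrt{2M(Q)E(Q)}\leq\sum_\ell\|w_\ell\|_{L^2}\|\nabla w_\ell\|_{L^2}
 \leq\|u(0)\|_{L^2}\sup_{t\geq0}\|\nabla u(t)\|_{L^2}.\qedhere
\]
\end{proof}

\section{Almost monotonicity of the Morawetz action}\label{sec:action}

Let $\Psi(y)=\sqrt{1+|y|^2}$. Its Hessian $\nabla^2\Psi$ is positive definite everywhere. Let $\calW$ be the real vector space spanned by $1$, $\Psi$ and $C_c^\infty(\R^d;\R)$. For $q\in\calW$ and $t\geq1$, define the action
\[
 A_q[f](t)=\int_{\R^d}\Big(2\nabla q(x/t)\cdot j(f(t))+(q-y\cdot\nabla q)(x/t)\,|f(t)|^2\Big)\,dx.
\]
It is linear in $q$. Its coefficients are $2\nabla a$ and $\partial_ta$, where $a(t,x)=tq(x/t)$. For $q=\Psi$ we have $a=\sqrt{t^2+|x|^2}$, and for every $q\in\calW$ all derivatives of $a$ of positive order are bounded on $\{t\geq1\}$. In particular $A_q[u]$ and $A_q[v]$ are bounded and continuous in $t$.

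For bounded $g\in\calW$, set
\[
 G_g(t)=\int_{\R^d}g(x/t)\big(|u|^2-|v|^2\big)\,dx,\qquad D_g=A_g[u]-A_g[v].
\]
Testing \eqref{eq:mass-law} against $tg(x/t)$ shows that $G_g$ is $C^1$ and
\begin{equation}\label{eq:GD}
 (tG_g)'=D_g.
\end{equation}
By Lemma~\ref{lem:decouple}, both quantities asymptotically depend only on $r$:
\begin{equation}\label{eq:GD-residual}
 G_g(t)=\int g\,d\nu_t+o(1),\qquad D_g(t)=A_g[r](t)+o(1)\qquad(t\to\infty).
\end{equation}

Next we differentiate the action. For $(f,\sigma)=(u,1)$ or $(v,0)$, the laws \eqref{eq:mass-law} and \eqref{eq:momentum-law} give
\[
 \frac{d}{dt}A_q[f]=\int\Big(\partial_t^2a\,|f|^2+4\nabla\partial_ta\cdot j(f)+4\nabla\overline f\cdot(\nabla^2a)\nabla f
 -\Delta^2a\,|f|^2-\frac{2\sigma p}{p+2}\Delta a\,|f|^{p+2}\Big)\,dx.
\]
With $y=x/t$ we have $\nabla^2a=t^{-1}\nabla^2q$, $\nabla\partial_ta=-t^{-1}(\nabla^2q)y$ and $\partial_t^2a=t^{-1}y\cdot(\nabla^2q)y$. So the first three terms form a square in $\calL f=2\nabla f-i(x/t)f$:
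\begin{equation}\label{eq:Morawetz}
\begin{aligned}
 \frac{d}{dt}A_q[f]={}&\frac1t\int\overline{\calL f}\cdot\nabla^2q(x/t)\,\calL f\,dx
 -\frac1{t^3}\int(\Delta^2q)(x/t)|f|^2\,dx\\
 &-\frac{2\sigma p}{(p+2)t}\int(\Delta q)(x/t)|f|^{p+2}\,dx.
\end{aligned}
\end{equation}
For convex $q$ the first term is nonnegative and the second is $O(t^{-3})$. The third has the wrong sign, but it is integrable in time as long as the residual mass stays where $q$ is affine.

\begin{prop}\label{prop:monotone}
Let $q\in\calW$ be convex.
\begin{enumerate}
\item The action $A_q[v](t)$ converges as $t\to\infty$.
\item Let $U\subset\R^d$ be a bounded open set, possibly empty, with $\nabla^2q=0$ on a neighborhood of $\overline U$. There are $\epsilon>0$, $T_0\geq1$ and $C$ such that, whenever $T_0\leq S\leq T$ and $\nu_t(\R^d\setminus U)\leq\epsilon$ for all $t\in[S,T]$,
\[
 A_q[u](T)\geq A_q[u](S)-\frac CS.
\]
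\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:Morawetz}, the bounded function $A_q[v](t)-Ct^{-2}$ is nondecreasing if $C$ is large.

(2) By \eqref{eq:Morawetz}, it suffices to prove
\begin{equation}\label{eq:nonlinear}
 \int_S^T\int|\Delta q(x/t)|\,|u|^{p+2}\,dx\,\frac{dt}t\leq\frac CS.
\end{equation}
Let $P=|u|^p\mathbf 1_{\{x/t\notin U\}}$. The exponent $s=pd/2$ lies strictly between $2$ and $2^*$. Write $u=r+v$ and interpolate the norm of $r$ between $L^2$ and $L^{2^*}$. For some $\alpha=\alpha(d,p)>0$ this gives
\[
 \|P(t)\|_{L^{d/2}}^{1/p}=\|u(t)\|_{L^s(\{x/t\notin U\})}\leq C\epsilon^{\alpha}+\|v(t)\|_{L^s}\qquad(S\leq t\leq T).
\]
By \eqref{eq:free-decay} we can fix $\epsilon$ and $T_0$ so that $\|P(t)\|_{L^{d/2}}\leq1/(2C_d)$ on $[S,T]$, with $C_d$ as in \eqref{eq:Strichartz}.

Choose $\chi$ with $1-\chi\in C_c^\infty(\R^d)$, $\chi=0$ on $U$, and $\chi=1$ on $\supp\nabla^2q$. Then $\tilde u=\chi(x/t)u$ solves
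\[
 (i\partial_t+\Delta)\tilde u=F-P\tilde u,\qquad F=t^{-1}\nabla\chi(x/t)\cdot\calL u+t^{-2}(\Delta\chi)(x/t)\,u.
\]
Since $\nabla\chi$ has compact support, $\|F(t)\|_{L^2}\leq C/t$.

Let $I=[\tau,\tau']\subset[S,T]$ with $\tau'\leq2\tau$. The norm $X=\|\tilde u\|_{L^2(I;L^{2^*})}$ is finite by Sobolev embedding. By \eqref{eq:Strichartz} and H\"older's inequality $X\leq C+X/2$, so $X\leq2C$, with $C$ independent of $I$. As $\tilde u=u$ and $P=|u|^p$ wherever $\Delta q(x/t)\neq0$,
\[
 \int_I\int|\Delta q(x/t)|\,|u|^{p+2}\,dx\,\frac{dt}t
 \leq\frac C\tau\int_I\int P|\tilde u|^2\,dx\,dt
 \leq\frac C\tau\|P\|_{L^\infty(I;L^{d/2})}X^2\leq\frac C\tau.
\]
Summing over $\tau=2^kS$, $k\geq0$, proves \eqref{eq:nonlinear}.
\end{proof}

\section{The extremal sequence and the proof of Theorem~\ref{thm:largest}}\label{sec:extremal}

The idea is as follows. We start at a late time when $A_\Psi[u]$ is close to its upper limit, so that it can hardly increase afterwards. We write $\Psi=q+g$, where $q$ is convex and is affine near the velocities present at that time. While the residual mass stays near those velocities, $A_q[u]$ can hardly decrease. Hence $A_g[u]$ can hardly increase. But by \eqref{eq:GD} it would have to increase for the mass to leave.

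We first construct the splitting.

\begin{lem}\label{lem:weight}
Let $V\subset\R^d$ be finite and let $O\supset V$ be open. There are a smooth function $g\geq0$ that is constant outside a compact subset of $O$, a bounded open set $U$ with $V\subset U$ and $\overline U\subset O$, and a number $c>0$ such that:
\begin{enumerate}
\item $g$ vanishes exactly on $V$, $\nabla g=0$ on $V$, and $g\geq c$ outside $U$;
\item $q=\Psi-g$ is convex, and $\nabla^2q=0$ on a neighborhood of $\overline U$.
\end{enumerate}
\end{lem}

\begin{proof}
If $V$ is empty, take $g=c=1$ and $U=\emptyset$. Otherwise, for $z\in V$ let
\[
 b_z(y)=\Psi(y)-\Psi(z)-\nabla\Psi(z)\cdot(y-z).
\]
This function is positive for $y\neq z$ by strict convexity, and it tends to infinity with $|y|$ because $|\nabla\Psi(z)|<1$. So for small $\delta>0$ the sets $B_z=\{b_z\leq2\delta\}$ are compact, pairwise disjoint and contained in $O$.

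Choose a smooth concave $\theta$ on $[0,\infty)$ with $\theta(s)=s$ for $s\leq\delta$ and $\theta$ constant for $s\geq2\delta$. Then $0\leq\theta'\leq1$. Define $g=\theta(b_z)$ on $B_z$ and $g=\theta(2\delta)$ outside $\bigcup_zB_z$. This function is smooth, and (1) holds with $U=\bigcup_z\{b_z<\delta/2\}$ and $c=\delta/2$. Outside $\bigcup_zB_z$ we have $\nabla^2q=\nabla^2\Psi$, while on $B_z$
\[
 \nabla^2q=\big(1-\theta'(b_z)\big)\nabla^2\Psi-\theta''(b_z)\,\nabla b_z\otimes\nabla b_z\geq0.
\]
The last expression vanishes where $b_z<\delta$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Since $A_\Psi[u]$ is bounded, we can choose $t_n\to\infty$ with
\begin{equation}\label{eq:extremal}
 \lim_{n\to\infty}A_\Psi[u](t_n)=\limsup_{t\to\infty}A_\Psi[u](t).
\end{equation}
By Proposition~\ref{prop:sequence}, after passing to a subsequence, $\nu_{t_n}$ converges weakly to a measure whose support is a finite set $V$. Take $g$, $q$, $U$ and $c$ from Lemma~\ref{lem:weight} with $O=\R^d$, and take $\epsilon$ from Proposition~\ref{prop:monotone}(2). Write $G=G_g$ and $D=D_g$.

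The functions $g$, $|\nabla g|^2$ and $|g-y\cdot\nabla g|$ are bounded, continuous and zero on $V$. So their integrals against $\nu_{t_n}$ tend to zero. Since
\[
 |A_g[r](t)|\leq2\Big(\int|\nabla g|^2\,d\nu_t\Big)^{1/2}\|\nabla r(t)\|_{L^2}+\int|g-y\cdot\nabla g|\,d\nu_t,
\]
it follows from \eqref{eq:GD-residual} that
\begin{equation}\label{eq:start}
 G(t_n)\to0,\qquad D(t_n)\to0.
\end{equation}

We claim that $\limsup_{t\to\infty}G(t)\leq0$. Suppose not, and fix $\gamma$ with $0<\gamma<\limsup_{t\to\infty}G(t)$ and $2\gamma\leq c\epsilon$. For large $n$ we have $G(t_n)<\gamma$, so there is a first time $T_n>t_n$ at which $G(T_n)=\gamma$. At that time $G'(T_n)\geq0$, and \eqref{eq:GD} gives
\begin{equation}\label{eq:exit}
 D(T_n)=G(T_n)+T_nG'(T_n)\geq\gamma.
\end{equation}

On the other hand, for large $n$ and $t\in[t_n,T_n]$, \eqref{eq:GD-residual} gives
\[
 c\,\nu_t(\R^d\setminus U)\leq\int g\,d\nu_t\leq G(t)+\gamma\leq2\gamma\leq c\epsilon.
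\]
So Proposition~\ref{prop:monotone}(2) applies on $[t_n,T_n]$. Because $g=\Psi-q$,
\[
 D(T_n)-D(t_n)=A_\Psi[u]\Big|_{t_n}^{T_n}-A_q[u]\Big|_{t_n}^{T_n}-A_g[v]\Big|_{t_n}^{T_n}.
\]
The first increment on the right is at most $o(1)$, by \eqref{eq:extremal}. The second is at least $-C/t_n$, by Proposition~\ref{prop:monotone}(2). The third tends to zero, since $A_g[v]=A_\Psi[v]-A_q[v]$ converges by Proposition~\ref{prop:monotone}(1). With \eqref{eq:start} we obtain $\limsup_nD(T_n)\leq0$. This contradicts \eqref{eq:exit} and proves the claim.

Since $g\geq0$, the claim and \eqref{eq:GD-residual} yield
\begin{equation}\label{eq:conclusion}
 \lim_{t\to\infty}\int g\,d\nu_t=0.
\end{equation}
Hence every subsequential weak limit of $\nu_t$ is supported in $\{g=0\}=V$.
\end{proof}

\section{Convergence of the residual mass and current}\label{sec:measures}

It remains to prove the byproduct. Now that $V$ is known, Proposition~\ref{prop:monotone} applies at all late times.

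\begin{proof}[Proof of Theorem~\ref{thm:measures}]
By \eqref{eq:conclusion}, the $\nu_t$-measure of the complement of any neighborhood of $V$ tends to zero. With Cauchy--Schwarz it follows that
\begin{equation}\label{eq:vanishing}
 \int|h(x/t)|\big(|r|^2+|j(r)|\big)\,dx\to0
\end{equation}
for every bounded continuous $h$ that vanishes on $V$. For $z\in V$, choose a real $\zeta_z\in C_c^\infty(\R^d)$ that equals one near $z$ and zero near the other points of $V$. By \eqref{eq:vanishing} it suffices to prove the theorem for $h=\zeta_z$.

Let $\phi\in C_c^\infty(\R^d;\R)$ satisfy $\nabla^2\phi=0$ on an open set $O\supset V$, and take $q$ and $U$ from Lemma~\ref{lem:weight} for this $O$. On the compact set $\supp\nabla^2\phi$ the matrix $\nabla^2q=\nabla^2\Psi$ is positive definite. So $q+\kappa\phi$ is convex for small $\kappa>0$, and its Hessian vanishes near $\overline U$. Proposition~\ref{prop:monotone}(2) therefore applies to both $q$ and $q+\kappa\phi$, for all sufficiently large $S\leq T$. The bounded functions $A_q[u]$ and $A_{q+\kappa\phi}[u]$ thus converge, and by Proposition~\ref{prop:monotone}(1) so does $D_\phi$. By \eqref{eq:GD}, $G_\phi$ converges to the same limit. In view of \eqref{eq:GD-residual}, the following two limits exist and agree:
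\begin{equation}\label{eq:two-limits}
 \lim_{t\to\infty}\int\phi\,d\nu_t=\lim_{t\to\infty}A_\phi[r](t).
\end{equation}

Taking $\phi=\zeta_z$ shows that $\int\zeta_z\,d\nu_t$ has a limit $m_z$, which is positive because $V$ is a velocity set. Now take $\phi(y)=(y_k-z_k)\zeta_z(y)$ for $1\leq k\leq d$, where $y_k$ and $z_k$ are the $k$th coordinates. The left side of \eqref{eq:two-limits} is zero by \eqref{eq:vanishing}. On $V$ we have $\nabla\phi=\zeta_ze_k$ and $\phi-y\cdot\nabla\phi=-z_k\zeta_z$. So \eqref{eq:vanishing} and \eqref{eq:two-limits} give
\[
 \lim_{t\to\infty}2\int\zeta_z(x/t)\,j_k(r(t))\,dx=z_km_z.\qedhere
\]
\end{proof}

\end{document}
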